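\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\unit}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Gra}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the cut-off on compact symmetric spaces]
{A short proof of the cut-off phenomenon for Brownian motions on the
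classical compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'eliot proved that Brownian motion has a cut-off in total variation on each
of the ten families of classical compact symmetric spaces, and gave explicit
bounds on both sides of the cut-off time. We give a short proof of his theorem,
with the same constants. The upper bounds follow from one inequality on binomial
coefficients, because the terms of the spectral series are submultiplicative in
the highest weight. The lower bounds follow from a gradient estimate for one
eigenfunction. One of the original twenty inequalities, the upper bound for
$\SU(n)$, is false at times much larger than $n^2$. We prove it up to times of
order $n^2$, and we prove a corrected bound, with the optimal exponent, at all
times.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

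\section{Introduction}

\subsection{The cut-off phenomenon}
A deck of $n$ cards stays far from uniform until it has been riffled about
$\frac32\log_2 n$ times, and a few more shuffles then mix it almost perfectly
\cite{BD92}. Such an abrupt convergence is called a \emph{cut-off}. M\'eliot
\cite{Mel14} showed that Brownian motion behaves in the same way on the
classical compact Lie groups and symmetric spaces, and he located the
transition. His proof takes several dozen pages of case-by-case computations.
Our aim is to replace it by an argument that can be checked by hand.

\subsection{The classical spaces and their Brownian motions}
Let $G$ be one of the groups $\SO(\ell)$, $\SU(\ell)$, $\USp(\ell)$. These are
groups of $\ell\times\ell$ matrices over $\Bbbk=\R,\C,\Hq$ respectively, and we
put $\beta=\dim_\R\Bbbk$. We write $N$ for the dimension of the defining complex
representation, so that $N=\ell$ in the first two cases and $N=2\ell$ in the
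third. Throughout, we assume
\[
N\geq10\ \text{ for }\SO,\qquad N\geq 2\ \text{ for }\SU,\qquad
N\geq6\ \text{ for }\USp .
\]
As in \cite{Mel14}, $G$ carries the bi-invariant metric given on its Lie algebra
$\mathfrak g$ by
\begin{equation}\label{metric}
|\xi|^2=\frac{\beta\ell}{2}\,\|\xi\|^2,\qquad\text{where }
\|M\|^2=\Re\tr(MM^*).
\end{equation}
The space $X$ is either $G$ itself or one of the following quotients $G/K$, with
the metric for which $G\to G/K$ is a Riemannian submersion:
\begin{enumerate}
\item the \emph{Grassmannians} $\Gra(n,q,\Bbbk)$, $1\leq q\leq n/2$, where
$\ell=n$ and $K$ is $\SO(q)\times\SO(n-q)$,
$\mathrm S(\unit(q)\times\unit(n-q))$ or $\USp(q)\times\USp(n-q)$;
\item the \emph{spaces of structures} $\SO(2n)/\unit(n)$, $\SU(n)/\SO(n)$,
$\SU(2n)/\USp(n)$ and $\USp(n)/\unit(n)$, with $n\geq2$.
\end{enumerate}
For the groups themselves we take $n=\ell$. In every family, $N$ is $n$ or $2n$.

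The Brownian motion $(x_t)_{t\geq0}$ is the diffusion with generator
$\frac12\Delta$ started at the base point $o\in X$. Its law $\mu_t$ has a
density $p_t$ with respect to the invariant probability measure $\eta$. We study
\[
d(t)=d_{\mathrm{TV}}(\mu_t,\eta)=\frac12\int_X|p_t-1|\,d\eta
=1-\int_X\min(p_t,1)\,d\eta .
\]

\subsection{Earlier results}
Saloff-Coste proved the cut-off on spheres \cite{SC94} and found the order of
the mixing time on compact simple groups \cite{SC04}. With Chen, he obtained
$L^p$ cut-offs for $p>1$ \cite{CSC08}. M\'eliot's theorem settled the case of
total variation, following the Fourier method of Diaconis and Shahshahani
\cite{DS81}, Rosenthal \cite{Ros94} and Porod \cite{Por96}.

Salez \cite{Sal25} has since proved, by a short entropy argument, that a
non-negatively curved diffusion has a cut-off whenever the product of its
spectral gap and its mixing time diverges. This explains the existence of the
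cut-off here, but it does not give the cut-off time or the bounds below.
Chafa\"i and Fathi \cite{CF25} do locate the cut-off when the curvature bound
equals the spectral gap, a condition that our spaces do not satisfy. For
conjugacy class walks on the classical groups, see the character estimates of
Avni, Glazer, Keevash and Lifshitz \cite{AGKL26}. We know of no proof of the full
statement below other than the one in \cite{Mel14}.

\subsection{Statement of the theorem and ideas of the proof}

\begin{theorem}[M\'eliot, with one correction]\label{main}
With the constants of the table below, for every $n\geq n_0$,
\begin{align}
d\bigl(\alpha(1-\eps)\log n\bigr)&\geq1-c\,n^{-\gamma_b\eps}
&&\text{for }0<\eps<1,\label{mainlower}\\
d\bigl(\alpha(1+\eps)\log n\bigr)&\leq C\,n^{-\gamma_a\eps/4}
&&\text{for }\eps>0.\label{mainupper}
\end{align}
For $X=\SU(n)$, and only in this case, \eqref{mainupper} is restricted to
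$\eps\leq n^2/\log n$. On this space one has, for every $\eps>0$,
\begin{equation}\label{suupper}
d\bigl(2(1+\eps)\log n\bigr)\leq3\,n^{-(1-1/n^2)\eps}.
\end{equation}
\end{theorem}

\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline X&\alpha&\gamma_b&\gamma_a&n_0&c&C\\ \hline\hline
\SO(n)&2&2&2&10&36&6\\ \hline
\SU(n)&2&2&4&2&8&10\\ \hline
\USp(n)&2&2&2&3&5&3\\ \hline\hline
\Gra(n,q,\R)&1&1&1&10&32&2\\ \hline
\Gra(n,q,\C)&1&1&2&2&32&2\\ \hline
\Gra(n,q,\Hq)&1&1&1&3&16&2\\ \hline\hline
\SO(2n)/\unit(n)&1&2&1&5&8&2\\ \hline
\SU(n)/\SO(n)&1&2&2&2&24&8\\ \hline
\SU(2n)/\USp(n)&1&2&2&2&22&8\\ \hline
\USp(n)/\unit(n)&1&2&1&3&17&2\\ \hline
\end{array}
\]

The constants are those of the arXiv text of \cite{Mel14}, except that $n_0=5$
replaces $10$ for $\SO(2n)/\unit(n)$. There, \eqref{mainlower} is stated for
$\eps<1/4$, and \eqref{mainupper} is stated for all $\eps>0$ on $\SU(n)$ too.
\emph{This last assertion is false}: we show in \S\ref{counter} that it fails
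for every $n$ as soon as $\eps\geq6n^2$, and that the exponent in
\eqref{suupper} is optimal. The correction does not affect the cut-off.

For the upper bound we use, like M\'eliot, the spectral series of
$\|p_t-1\|_2^2$. He builds each highest weight by adding fundamental weights one
at a time, and he estimates the effect of every step separately in each type.
Our observation is that adding a fundamental weight to an arbitrary weight never
costs more than adding it to the zero weight. Only exterior powers then have to
be examined, and the series is dominated by a product of geometric series. A
product of this kind already appears at the end of his treatment of $\SU(n)$,
and the inequality on dimensions that we use is classical.

For the lower bound we use an eigenfunction as a discriminating variable, as in
\cite{SC94,Mel14}. M\'eliot computes its variance exactly, from the moments of
order four of the matrix entries. We bound the variance by the gradient instead,
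which is Wilson's method \cite{Wil04} in continuous time. Outside the
Grassmannians, the gradient is controlled by Takahashi's argument on
eigenfunction immersions \cite{Tak66}. For simple groups, this gradient bound is
also used in a version of Zhao's preprint \cite{Zha26}. That version contains
heat trace estimates on compact groups as well; we have not been able to compare
them with ours in detail, and we claim no priority over them.

\subsection{Organization of the paper}
Section \ref{fourier} lists the textbook facts that we need. Sections
\ref{upper} and \ref{lower} prove the upper and the lower bounds; no result of
\cite{Mel14} is used. The two appendices concern the original statement and are
not part of the proof of Theorem \ref{main}.

\section{Spectral expansion of the densities}\label{fourier}

The facts on representations quoted in this section can be found in
\cite{GW09,Hel84}.

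\subsection{Highest weights, dimensions and eigenvalues}
The irreducible representations $V^\lambda$ of $G$ are indexed by the dominant
weights $\lambda=\sum_i\lambda_ie_i$. These are the non-increasing integer
sequences of the following kinds:
\begin{itemize}
\item for $\SU(N)$, sequences of length $N$, taken modulo $(1,\dots,1)$;
\item for $\USp(r)$ and $\SO(2r+1)$, sequences of length $r$ with
$\lambda_r\geq0$;
\item for $\SO(2r)$, sequences of length $r$ with
$\lambda_{r-1}\geq|\lambda_r|$.
\end{itemize}
Two dominant weights have a non-negative scalar product. If $\rho$ is the
half-sum of the positive roots, Weyl's formula reads
\begin{equation}\label{weyl}
D^\lambda=\dim V^\lambda=\prod_{\omega\text{ positive root}}
\left(1+\frac{\scal{\lambda}{\omega}}{\scal{\rho}{\omega}}\right),
\end{equation}
and all the fractions in it are non-negative. The matrix coefficients of
$V^\lambda$ are eigenfunctions of $-\Delta$ with eigenvalue
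$B(\lambda)=\scal{\lambda}{\lambda+2\rho}$. For the metric \eqref{metric},
\begin{equation}\label{casimir}
B(\lambda)=\frac1N\sum_i\lambda_i(\lambda_i+N+\delta-2i)
-\mathbf 1_{\{G=\SU(N)\}}\,\frac{(\sum_i\lambda_i)^2}{N^2},
\end{equation}
where $\delta=0,1,2$ for $\SO,\SU,\USp$ respectively. We write $b=B(e_1)$ for
the eigenvalue of the defining representation. In the same order,
\[
b=1-\frac1N,\qquad b=1-\frac1{N^2},\qquad b=1+\frac1N .
\]

\subsection{The dominating series}
By the Peter--Weyl theorem, $L^2(G)$ contains $D^\lambda$ copies of each
$V^\lambda$. By Cartan's theorem, $L^2(G/K)$ contains one copy of each
\emph{spherical} $V^\lambda$, meaning one with a non-zero $K$-fixed vector, and
nothing else. The Laplacian of $G/K$ is that of $G$ acting on right
$K$-invariant functions.

Let $p_t(x,y)$ be the heat kernel. By symmetry and homogeneity,
$\|p_t\|_2^2=p_{2t}(o,o)=\int_X p_{2t}(x,x)\,d\eta(x)$, which is the trace of
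$\E^{t\Delta}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{series}
4\,d(t)^2\leq\|p_t-1\|_2^2=S(t):=
\begin{cases}
\sum_{\lambda\neq0}(D^\lambda)^2\,\E^{-tB(\lambda)}&\text{if }X=G,\\
\sum_{\lambda\neq0\text{ spherical}}D^\lambda\,\E^{-tB(\lambda)}
&\text{if }X=G/K.
\end{cases}
\end{equation}
We need the list of spherical weights in one case only, and only to reach the
constant $C=2$. For $\Gra(n,q,\C)$ they are the dominant weights of the form
\begin{equation}\label{sphericalC}
(\lambda_1,\dots,\lambda_q,0,\dots,0,-\lambda_q,\dots,-\lambda_1);
\end{equation}
see \cite[\S12.3]{GW09}.

\section{Upper bounds after the cut-off time}\label{upper}

\subsection{Reduction to exterior powers}
For $t\geq0$, put $w_t(\lambda)=D^\lambda\,\E^{-tB(\lambda)}$.

\begin{lemma}\label{submult}
For all dominant weights $\lambda$ and $\mu$, one has
$B(\lambda+\mu)\geq B(\lambda)+B(\mu)$ and
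$w_t(\lambda+\mu)\leq w_t(\lambda)\,w_t(\mu)$.
\end{lemma}

\begin{proof}
We have $B(\lambda+\mu)-B(\lambda)-B(\mu)=2\scal{\lambda}{\mu}\geq0$. Applying
$1+x+y\leq(1+x)(1+y)$ to each factor of \eqref{weyl} gives
$D^{\lambda+\mu}\leq D^\lambda D^\mu$.
\end{proof}

Put $\varpi_k=e_1+\dots+e_k$. We define a set of \emph{generators}, each with a
\emph{level}.
\begin{itemize}
\item For $\SU(N)$, they are the $\varpi_k$ with $1\leq k\leq N-1$, of level
$\min(k,N-k)$.
\item For $\SO$ and $\USp$, they are the $\varpi_k$ with $1\leq k\leq N/2$, of
level $k$. For $\SO(2r)$ we add $\varpi_r-2e_r$, of level $r$.
\end{itemize}
Every dominant weight is a sum of generators, repetitions being allowed. Each
level $k\in[1,N/2]$ carries at most two generators. The representation attached
to a generator of level $k$ is contained in $\Lambda^k\C^N$ or in its dual.

\subsection{Dimensions versus eigenvalues}
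For integers $1\leq k\leq N/2$, put
\[
u_k=\frac{k(N-k)}{N-1}=k\left(1-\frac{k-1}{N-1}\right)\geq1 .
\]

\begin{lemma}\label{generators}
A generator $\varpi$ of level $k$ satisfies $D^\varpi\leq N^{u_k}$ and
$B(\varpi)\geq b\,u_k$. Hence
\[
w_t(\varpi)\leq\bigl(N\E^{-bt}\bigr)^{u_k}.
\]
Moreover, $\sum_{1\leq k\leq N/2}4^{-u_k}\leq\frac12$.
\end{lemma}

\begin{proof}
By \eqref{casimir}, $B(\varpi)=b\,u_k$ for $\SO$ and $\SU$, while
$B(\varpi)=b\,k\bigl(1-\frac{k-1}{N+1}\bigr)\geq b\,u_k$ for $\USp$.

For $1\leq i\leq k$ put $v_i=\frac{N+1-2i}{N+1}\in(0,1)$, so that
$\frac{1+v_i}{1-v_i}=\frac{N+1-i}{i}$. The function
$v\mapsto\frac1v\log\frac{1+v}{1-v}=2+\frac23v^2+\cdots$ increases on $(0,1)$,
and $v_i\leq v_1$. Therefore
\[
\log D^\varpi\leq\log\binom Nk=\sum_{i=1}^k\log\frac{1+v_i}{1-v_i}
\leq\sum_{i=1}^k\frac{v_i}{v_1}\log N=u_k\log N .
\]

Finally, $u_k\geq\frac{k+1}2$ if $2k\leq N-1$, and $u_k\geq\frac k2$ if $2k=N$.
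So the sum is at most $\sum_{k\geq1}2^{-k-1}=\frac12$ if $N$ is odd, and at most
$\sum_{k=1}^{r-1}2^{-k-1}+2^{-r}=\frac12$ if $N=2r$.
\end{proof}

\begin{remark}
The two lemmas give $D^\lambda\leq N^{B(\lambda)/b}$ for every dominant weight
$\lambda$, with equality for the defining representation. This inequality plays
the role of the separate dimension estimates of \cite{Mel14}.
\end{remark}

Set $\kappa=2$ for the groups and the complex Grassmannians, and $\kappa=4$ for
the other spaces. Recall that $\alpha=2$ for the groups and $\alpha=1$ for the
quotients.

\begin{proposition}\label{three}
If $\tau=\frac1b\log(\kappa N)$, then $S(\alpha\tau)\leq3$.
\end{proposition}

\begin{proof}
The series $1+S(\alpha\tau)$ is the sum of $w(\lambda)=w_\tau(\lambda)^\alpha$
over the weights that occur in $L^2(X)$, and $w$ is submultiplicative by Lemma
\ref{submult}. By Lemma \ref{generators}, $w_\tau(\varpi)\leq\kappa^{-u_k}$ for
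a generator of level $k$.

If $X$ is not a complex Grassmannian, let $\mathcal E$ be the set of generators.
Since $\kappa^\alpha=4$, an element of level $k$ satisfies $w\leq4^{-u_k}$. If
$X=\Gra(n,q,\C)$, let $\mathcal E$ consist of the weights
$\varpi_k+\varpi_{n-k}$ with $1\leq k\leq q$, to which we give level $k$. They
generate the weights \eqref{sphericalC}, and they satisfy
$w\leq2^{-u_k}\,2^{-u_k}=4^{-u_k}$.

In both cases, every weight in the series is a sum of elements of $\mathcal E$,
and each level carries at most two of these elements. Hence
\[
1+S(\alpha\tau)\leq\prod_{\varpi\in\mathcal E}\ \sum_{j\geq0}w(\varpi)^j
\leq\prod_{1\leq k\leq N/2}\bigl(1-4^{-u_k}\bigr)^{-2}
\leq\Bigl(1-\sum_{1\leq k\leq N/2}4^{-u_k}\Bigr)^{-2}\leq4.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}
Let $\gamma>0$ be a lower bound for the eigenvalues $B(\lambda)$ that appear in
$S$. For $t\geq\alpha\tau$, Proposition \ref{three} gives
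$S(t)\leq3\,\E^{-\gamma(t-\alpha\tau)}$. By \eqref{series},
\begin{equation}\label{master}
d(t)\leq\E^{-\gamma(t-\alpha\tau)/2}.
\end{equation}
This also holds for $t<\alpha\tau$, because the right-hand side then exceeds
$1$.

By Lemmas \ref{submult} and \ref{generators}, any $\gamma\leq b$ is admissible;
in particular $\gamma=\frac12$ is. For the quotients of $\SU(N)$, the value
$\gamma=1$ is admissible too. Indeed, $K$ fixes no non-zero vector of $\C^N$ or
of its dual, so the generators of level $1$ are not spherical. A generator of
level $k\geq2$ has $B\geq k(N-k)/N\geq1$, and a sum of several generators has
$B\geq2b\geq1$.

Next, $(8N)^{1-b}\leq2$: this reads $8N\leq2^N$ for $\SO$ and $8N\leq2^{N^2}$
for $\SU$, and it is trivial for $\USp$. It follows that
$\kappa N\leq(2\kappa N)^b$, that is, $\tau\leq\log(2\kappa N)$. Thus
\eqref{master} gives
\begin{equation}\label{final}
d\bigl(\alpha(1+\eps)\log n\bigr)\leq
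\Bigl(\frac{2\kappa N}{n}\Bigr)^{\alpha\gamma/2}\,n^{-\alpha\gamma\eps/2}.
\end{equation}
We have $N\leq2n$ in all cases and $N=n$ for $\Gra(n,q,\C)$. This proves
\eqref{mainupper} for nine families:
\[
\begin{array}{|c|c|c|c|}
\hline X&\kappa&\gamma&\text{bound from \eqref{final}}\\ \hline\hline
\SO(n),\ \USp(n)&2&1/2&\sqrt8\;n^{-\eps/2}\\ \hline
\Gra(n,q,\R),\ \Gra(n,q,\Hq),\ \SO(2n)/\unit(n),\ \USp(n)/\unit(n)
&4&1/2&2\,n^{-\eps/4}\\ \hline
\Gra(n,q,\C)&2&1&2\,n^{-\eps/2}\\ \hline
\SU(n)/\SO(n),\ \SU(2n)/\USp(n)&4&1&4\,n^{-\eps/2}\\ \hline
\end{array}
\]
For $X=\SU(n)$, take $\gamma=b$ in \eqref{master}. This gives
$d(t)\leq2n\,\E^{-bt/2}$, so
\[
d\bigl(2(1+\eps)\log n\bigr)\leq2\,n^{1/n^2}\,n^{-(1-1/n^2)\eps}.
\]
Since $n^{1/n^2}\leq n^{1/n}\leq\frac32$, this proves \eqref{suupper}. If
$\eps\leq n^2/\log n$, then $3\,n^{\eps/n^2}\leq3\E<10$, and \eqref{mainupper}
follows. \qed

\section{Lower bounds before the cut-off time}\label{lower}

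\subsection{Discriminating eigenfunctions}

\begin{lemma}\label{wilson}
Let $f$ be a smooth real function on $X$ with $f(o)>0$. Suppose that
\[
\Delta f=-Bf\qquad\text{and}\qquad|\nabla f|^2\leq B\,(a+a'f)
\]
for some constants $B>0$ and $a,a'\geq0$. Put $m_t=f(o)\,\E^{-Bt/2}$. Then
\[
1-d(t)\leq\frac{4a}{m_t^2}+\frac{4a'}{m_t}.
\]
\end{lemma}

\begin{proof}
Under $\mu_t$, the function $f$ has mean $m_t$; let $V_t$ be its variance. From
$\frac12\Delta(f^2)=-Bf^2+|\nabla f|^2$ we get
$\frac{d}{dt}V_t=-BV_t+\int|\nabla f|^2\,d\mu_t$, with $V_0=0$. As
$m_s=m_t\,\E^{B(t-s)/2}$,
\[
V_t\leq\int_0^tB\,\E^{-B(t-s)}(a+a'm_s)\,ds\leq a+2a'm_t .
\]
Under $\eta$, the mean of $f$ is $0$, and
$\int f^2\,d\eta=\frac1B\int|\nabla f|^2\,d\eta\leq a$.

The measure $\min(p_t,1)\,\eta$ has mass $1-d(t)$, and it is dominated by both
$\mu_t$ and $\eta$. Integrating $m_t^2\leq2(m_t-f)^2+2f^2$ against it gives
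$m_t^2\,(1-d(t))\leq2V_t+2a\leq4a+4a'm_t$.
\end{proof}

\subsection{Groups and spaces of structures}
These seven families consist of irreducible symmetric spaces. The stabilizer of
a point, in $G$ for a quotient and in $G\times G$ for a group, acts irreducibly
on the tangent space at this point.

\begin{proposition}\label{takahashi}
Let $X$ be a group or a space of structures, and let $\lambda\neq0$ occur in
$L^2(X)$. Then
\[
1-d(t)\leq\frac{4\,\E^{tB(\lambda)}}{\dim X}.
\]
\end{proposition}

\begin{proof}
Write $B=B(\lambda)$, and let $\pi$ be the unitary representation on
$V^\lambda$. If $X=G/K$, put $F(gK)=\pi(g)e$, where $e$ is a $K$-fixed unit
vector. If $X=G$, put $F(g)=\pi(g)/\sqrt{D^\lambda}$, and use the
Hilbert--Schmidt norm. In both cases $F$ is an equivariant map from $X$ to the
unit sphere of a Euclidean space, and $\Delta F=-BF$.

The quadratic form $v\mapsto|dF(v)|^2$ on the tangent bundle is invariant. By
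irreducibility, it equals $\theta|v|^2$ for a constant $\theta$. Then
$0=\frac12\Delta|F|^2=-B+\theta\dim X$. The real scalar product
$f=\scal{F}{F(o)}$ therefore satisfies
\begin{equation}\label{gradient}
f(o)=1,\qquad\Delta f=-Bf,\qquad|\nabla f|^2\leq\frac{B}{\dim X}.
\end{equation}
Apply Lemma \ref{wilson} with $a=1/\dim X$ and $a'=0$.
\end{proof}

For a group we take the defining representation. For a space of structures, $K$
preserves a symmetric or an alternating form on $\C^N$, so
$\mathrm S^2\C^N=V^{2e_1}$ or $\Lambda^2\C^N=V^{e_1+e_2}$ is spherical. At time
$t=\alpha(1-\eps)\log n$, with $0<\eps<1$, Proposition \ref{takahashi} gives
\[
1-d(t)\leq c'\,n^{-2\eps},\qquad
c'=\frac{4n^2}{\dim X}\,n^{\max(\alpha B(\lambda)-2,\,0)}.
\]
The eigenvalues below come from \eqref{casimir}. The bounds on $c'$ use only
$n\geq n_0$ and $n^{1/n}\leq\frac32$.
\[
\begin{array}{|c|c|c|c|c|}
\hline X&V^\lambda&\alpha B(\lambda)-2&\dim X&c'\leq\\ \hline\hline
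\SO(n)&\C^n&-2/n&n(n-1)/2&9\\ \hline
\SU(n)&\C^n&-2/n^2&n^2-1&6\\ \hline
\USp(n)&\C^{2n}&1/n&n(2n+1)&3\\ \hline\hline
\SO(2n)/\unit(n)&\Lambda^2\C^{2n}&-2/n&n(n-1)&5\\ \hline
\SU(n)/\SO(n)&\mathrm S^2\C^n&2/n-4/n^2&(n^2+n-2)/2&18\\ \hline
\SU(2n)/\USp(n)&\Lambda^2\C^{2n}&-1/n-1/n^2&2n^2-n-1&16/5\\ \hline
\USp(n)/\unit(n)&\mathrm S^2\C^{2n}&2/n&n(n+1)&9\\ \hline
\end{array}
\]
In each row $c'\leq c$, which proves \eqref{mainlower} for these families.

\subsection{Grassmannians}
When $q$ is small, $\dim X$ is much smaller than $n^2$, and we need the term
$a'$ of Lemma \ref{wilson}. Let $P_0$ be the orthogonal projection onto the
first $q$ coordinates of $\Bbbk^n$. To the point $gK$ attach $P=gP_0g^*$, and
put
\[
h=\Re\tr(PP_0)=\|PP_0\|^2,\qquad
f=h-\frac{q^2}n=\Re\tr\Bigl[\bigl(P-\tfrac qnI\bigr)\bigl(P_0-\tfrac qnI\bigr)\Bigr].
\]
Thus $f$ is a matrix coefficient for the action of $G$ on traceless Hermitian
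matrices. After complexification, this representation is irreducible, with
highest weight $2e_1$, $e_1-e_n$ or $e_1+e_2$ for $\Bbbk=\R$, $\C$ or $\Hq$. In
all three cases \eqref{casimir} gives $B=2$. Also, $f(o)=q(n-q)/n$.

The derivative of $h$ along $s\mapsto\E^{s\xi}gK$, for $\xi\in\mathfrak g$, is
$\Re\tr([\xi,P]P_0)=\Re\tr(\xi[P,P_0])$. Moreover
$[P,P_0]=PP_0(I-P)-(I-P)P_0P$, and these two terms are orthogonal and have the
same norm. By \eqref{metric} and the Cauchy--Schwarz inequality,
\[
|\nabla f|^2\leq\frac2{\beta n}\,\|[P,P_0]\|^2
=\frac4{\beta n}\,\|PP_0(I-P)\|^2\leq\frac{4h}{\beta n}.
\]
So Lemma \ref{wilson} applies with $a=\frac{2q^2}{\beta n^2}$,
$a'=\frac2{\beta n}$ and $m_t=\frac{q(n-q)}n\,\E^{-t}$. Take $t=(1-\eps)\log n$
and $x=n^{-\eps}$. Since $n-q\geq n/2$,
\[
1-d(t)\leq\frac8\beta\left(\frac{\E^{2t}}{(n-q)^2}+\frac{\E^t}{q(n-q)}\right)
\leq\frac8\beta\,(4x^2+2x).
\]
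If $x\leq\frac14$, this gives $1-d(t)\leq24x/\beta$. If $x>\frac14$, the same
bound is trivial, because $24x/\beta>1$. Hence \eqref{mainlower} holds with the
constants $24$, $12$ and $6$ over $\R$, $\C$ and $\Hq$. This completes the proof
of Theorem \ref{main}. \qed

\section{Appendices (on the original statement)}

\subsection{Large times on the special unitary group}\label{counter}
On $\SU(n)$, the function $f=\frac1n\Re\tr$ satisfies $|f|\leq1$. Its mean is
$\E^{-bt/2}$ under $\mu_t$ and $0$ under $\eta$. So
$d(t)\geq\frac12\E^{-bt/2}$, that is,
\[
d\bigl(2(1+\eps)\log n\bigr)\geq\tfrac12\,n^{-(1-1/n^2)(1+\eps)}.
\]
For $\eps\geq6n^2$, the right-hand side is at least
$\frac12n^5\,n^{-\eps}>10\,n^{-\eps}$. Letting $\eps\to\infty$ shows further
that the factor $1-1/n^2$ in \eqref{suupper} cannot be increased, whatever the
constant in front. The slip in \cite{Mel14} is an appeal to the convexity of
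$\prod_{i=1}^{n-1}(1-x^{i(n-i)/n})^{-1}$, which fails near $x=0$ because of the
exponent $(n-1)/n$.

\subsection{The parameter $2n$}
For $\SO(2n)/\unit(n)$ and $\SU(2n)/\USp(n)$, the proofs in \cite{Mel14} work
with $N=2n$ where the statement has $n$. We check that \eqref{mainlower}, for
$\eps<\frac14$, and \eqref{mainupper} also hold under this reading.

Replacing $n$ by $N$ in \eqref{final} only lowers the constant. For
$\SU(2n)/\USp(n)$, the constant $c'$ is multiplied by $4$, and
$\frac{64}5\leq22$. For $\SO(2n)/\unit(n)$ we need to gain a factor $2$ in
Proposition \ref{takahashi}.

Let $f$ be as in \eqref{gradient}, and put $\sigma^2=1/\dim X$. The process
$M_s=\E^{-B(t-s)/2}f(x_s)-m_t$, $0\leq s\leq t$, is a continuous martingale
started at $0$, with quadratic variation at most $\sigma^2$. By the
Dubins--Schwarz theorem, $M_t=W_T$ for a real Brownian motion $W$ and a stopping
time $T\leq\sigma^2$. Since $(W_+)^2$ and $(W_-)^2$ are submartingales,
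$\esper[(f(x_t)-m_t)_\pm^2]\leq\sigma^2/2$. Letting $t\to\infty$ gives
$\int f_+^2\,d\eta\leq\sigma^2/2$. Now integrate
$m_t^2\leq2(m_t-f)_+^2+2f_+^2$ against $\min(p_t,1)\,\eta$, to get
$1-d(t)\leq2\,\E^{Bt}/\dim X$. At $t=(1-\eps)\log N$ this reads
\[
1-d(t)\leq\frac{8n}{n-1}\,N^{-2(1-\eps)/n}\,N^{-2\eps}\leq8\,N^{-2\eps},
\]
because $N^{2(1-\eps)/n}\geq1+\frac{3\log N}{2n}\geq1+\frac3n\geq\frac n{n-1}$
for $\eps<\frac14$ and $N\geq10$.

\end{document}
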